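\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{times}

\begin{document}

\newcommand{\kB}{k_{\rm B}}
\newcommand{\el}{\gamma_{\rm el}}
\newcommand{\wb}{\bar{\omega}}
\newcommand{\tz}{\tau_0}
\newcommand{\tq}{\tau_{\rm h}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Kz}{{\cal K}_0}
\newcommand{\Kh}{{\cal K}_{\rm h}}

\title{A speed limit for condensate growth in a quantum-quenched Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
More frequent collisions cannot make a trapped Bose-Einstein condensate grow arbitrarily fast, because the heat of condensation must be conducted through the thermal cloud. For a small interaction quench in any harmonic trap we prove, from the linearized kinetic equation and without the ergodic approximation, that the mean growth time is at least the sum of two terms. One is the collisionless growth time, inversely proportional to the collision rate. The other is an explicit conduction time, proportional to it. Each is exact in its own limit, and together they give a speed limit set by the trap frequency. In the collision-dominated limit we also derive the nonlinear growth law of a small condensate. It requires no seed, and so describes a quench through the critical point.
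\end{abstract}


\maketitle

How quickly an isolated many-body system can order is a basic question of non-equilibrium physics. Bose-Einstein condensation offers a rare chance to answer it quantitatively, since the growth of the condensed atom number $N_0$ can be followed in real time \cite{Miesner,Kohl,Review}. A quench of the scattering length $a$ is a particularly clean probe, because it makes the thermal cloud supersaturated without removing any atoms. Smith {\it et al.}~\cite{Smith} found that the subsequent evolution is isoenergetic, and that the growth is limited by the slower of two steps, the redistribution of kinetic energy and the stimulated scattering into the condensate. The rates of both are proportional to the elastic collision rate $\el$.

In this Letter, we identify a third step, the removal of the heat of condensation, and show that it eventually reverses the dependence on $\el$. The standard growth calculations \cite{Gardiner97,Gardiner98,Davis,Bijlsma} cannot contain this step, since they take the distribution function to depend only on energy. Condensation at short mean free paths has been observed \cite{Shvarchuck} and its early stages analyzed at the level of estimates \cite{Svistunov}, and a speed limit has been measured for the spreading of coherence in a uniform gas \cite{Martirosyan}. We know of no earlier limit on the growth of $N_0$ that holds across the crossover from collisionless to hydrodynamic behavior. We first prove such a limit in linear response, and show that it is sharp at both ends of the crossover. We then treat larger quenches, including the one through the critical point proposed in Ref.~\cite{Smith}.

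An atom of the saturated vapor carries the entropy $s_c = 5\zeta(5/2)/2\zeta(3/2) \approx 1.28$, in units of $\kB$, while a condensed atom carries none. Every atom that condenses therefore leaves the heat $s_c \kB T$ in the trap center. If collisions are rare, this heat escapes ballistically. If they are frequent, it has to diffuse, and the thermal conductivity falls as $1/a^2$. Let $r(t) = [N_0^f - N_0(t)]/\Delta N_0$ be the fraction of the total growth $\Delta N_0 = N_0^f - N_0^i$ that remains at time $t$, and define the mean growth time $\tau = \int_0^\infty r\,dt$. Our main result is
\begin{equation}
\tau \;\geq\; \tz + \tq \;\geq\; 2\sqrt{\tz \tq} \; .
\label{eq:main}
\end{equation}
Here $\tz \propto 1/\el$ is the collisionless growth time, which contains both steps of Ref.~\cite{Smith}. The conduction time $\tq \propto \el/\wb^2$ is given in Eq.~(\ref{eq:tauh}), and $\wb$ is the geometric mean of the trap frequencies $\omega_j$. The last member of Eq.~(\ref{eq:main}) is independent of $\el$.

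We use the kinetic theory of Ref.~\cite{ZNG}, with the thermal atoms moving in the trap and in the equilibrium mean field of a Thomas-Fermi condensate. Freezing the mean field is appropriate for $a/\lambda \ll \mu_0 \ll 1$, where $\lambda$ is the thermal wavelength and $\mu_0 \propto (aN_0)^{2/5}$ is the chemical potential of the condensate, measured from its critical value. All energies are in units of $\kB T$. The trap potential is $v({\bf r}) = m\sum_j \omega_j^2 r_j^2/2\kB T$, and the condensate fills the region $v<\mu_0$. A thermal atom has the energy $x = p^2/2m\kB T + u$ above the chemical potential, with $u = |v - \mu_0|$, and the equilibrium occupation is $f = 1/(e^x-1)$.

A small deviation from equilibrium is a pair $\Phi = (\varphi_0, \varphi)$, with $\delta f = f(1+f)\,\varphi({\bf r},{\bf p})$ and $\delta N_0 = C_0 \varphi_0$, where $C_0 = \partial N_0/\partial \mu_0 = 5N_0/2\mu_0$. We use the scalar product defined by $\|\Phi\|^2 = C_0\varphi_0^2 + \int d\Gamma\, \varphi^2$, with $d\Gamma = f(1+f)\, d^3r\, d^3p/h^3$. The linearized kinetic equation states that for every test function $B$
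\begin{equation}
\frac{d}{dt}\langle B,\Phi\rangle = \langle \cT B, \Phi \rangle - D(B,\Phi) \; .
\label{eq:kin}
\end{equation}
The antisymmetric operator $\cT$ differentiates the thermal component along the collisionless trajectories and annihilates the condensate component. The symmetric form $D$ is defined by the entropy production $D[\Phi] \equiv D(\Phi,\Phi)$,
\begin{align}
D[\Phi] = &\int dW_{22}\, (\varphi_1+\varphi_2-\varphi_3-\varphi_4)^2 \nonumber\\
+ &\int dW_{12}\, (\varphi_0+\varphi_1-\varphi_2-\varphi_3)^2 \; ,
\label{eq:D}
\end{align}
where $dW_{22}$ and $dW_{12}$ are the equilibrium rates of collisions without and with a condensed atom, including all Bose factors. The proof uses three properties of Eq.~(\ref{eq:kin}):

(i) Under ${\bf p} \to -{\bf p}$, $\cT$ changes sign and $D$ does not. Hence $\cT$ exchanges even and odd functions, while $D$ does not couple them. The condensate component is even.

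(ii) Collisions are local and conserve atom number, energy and momentum. Thus $D[\Phi]=0$ exactly for the local equilibria $\varphi = \alpha({\bf r}) + \beta({\bf r})x + {\bf p}\cdot{\bf w}({\bf r})$, with $\alpha = \varphi_0$ inside the condensate. Here $\beta = \delta T/T$.

(iii) At fixed trap shape, $\mu_0$ and condensed fraction, $\cT$ scales as $\wb$ and $D$ as $\el$. The only remaining parameter is $\el/\wb$.

In this regime, a small reduction of $a$ lowers $\mu_0$ and leaves the thermal cloud unchanged. We measure $\Phi$ from the final equilibrium, so that it is orthogonal to the conserved number $(1,1)$ and energy $(0,x)$. Per transferred atom, the initial state is then
\begin{equation}
A = \left( -\frac{1}{C_0} \, , \; A' \right), \qquad A' = \frac{1 - x I_1/I_2}{C'} \; ,
\label{eq:A}
\end{equation}
where $I_k = \int d\Gamma\, x^k$ and $C' = I_0 - I_1^2/I_2$. The conservation laws give $r(t) = C \langle A, \Phi(t)\rangle$, with $1/C = 1/C_0 + 1/C'$.

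To prove Eq.~(\ref{eq:main}), let $\Psi$ and $\hat r = C\langle A,\Psi\rangle$ be the Laplace transforms of $\Phi$ and $r$ at $z>0$. Then
\begin{equation}
z\langle B,\Psi\rangle - \langle \cT B,\Psi\rangle + D(B,\Psi) = \langle A,B\rangle \; ,
\label{eq:res}
\end{equation}
and the $H$ theorem takes the form \cite{domain}
\begin{equation}
z\|\Psi\|^2 + D[\Psi] \leq \langle A,\Psi\rangle \; .
\label{eq:H}
\end{equation}
For an odd function $q$ define
\begin{equation}
D^*[q] = \sup_{\psi~{\rm odd}} \left\{ 2\langle q,\psi\rangle - D[\psi] \right\} .
\label{eq:dual}
\end{equation}
Take $B$ even, and split $\Psi$ into its even and odd parts $\Psi_e$ and $\Psi_o$. By (i) and Eq.~(\ref{eq:res}),
\begin{align*}
2\langle A,B\rangle &= 2z\langle B,\Psi_e\rangle + 2D(B,\Psi_e) - 2\langle \cT B,\Psi_o\rangle \\
&\leq z\|B\|^2 + D[B] + D^*[\cT B] \\
&\quad + z\|\Psi_e\|^2 + D[\Psi_e] + D[\Psi_o] \; .
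\end{align*}
By Eq.~(\ref{eq:H}) the last line is at most $\langle A,\Psi\rangle$. Therefore $\hat r(z) \geq C\, F_z[B]$, where \cite{variational}
\begin{equation}
F_z[B] = 2\langle A,B\rangle - z\|B\|^2 - D[B] - D^*[\cT B] \; .
\label{eq:F}
\end{equation}

We now choose $B$ from two classes. The class $\Kz$ contains the even constants of the collisionless motion, for which $\cT B=0$. The class $\Kh$ contains the even local equilibria, for which $D[B]=0$. Define
\begin{equation}
\tz = C \sup_{B \in \Kz} F_0[B] \; , \qquad \tq = C \sup_{B\in \Kh} F_0[B] \; .
\label{eq:def}
\end{equation}
If $B = B_0 + B_{\rm h}$, with one term from each class, then $D[B] = D[B_0]$ and $\cT B = \cT B_{\rm h}$. There is no cross term, and $F_0[B] = F_0[B_0] + F_0[B_{\rm h}]$. Letting $z \to 0$ and optimizing the two terms separately gives $\tau \geq \tz + \tq$. By (iii), $\tz \propto 1/\el$ and $\tq \propto \el/\wb^2$, which completes the proof.

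The first term bounds the earlier descriptions from above. Multiples of $B = (1,0)$ give $\tz \geq C/W$, where $W = \int dW_{12}$. Since $\dot N_0(0) = W \Delta N_0/C$, this is the bosonic stimulation time. Allowing $B$ to be any function of $x$ gives the mean time of the ergodic kinetic equation. In linear response, the ergodic approximation thus always underestimates the growth time, by at least $\tq$.

The second term can be evaluated explicitly. For a thermal component $\alpha + \beta x$ we have
\[
\cT B = \frac{\bf p}{m}\cdot\left[ (x-s)\nabla\beta + (\nabla\alpha + s\nabla\beta) \right] .
\]
Here $s(u) = u + 5g_{5/2}(e^{-u})/2g_{3/2}(e^{-u})$ is the local entropy per thermal atom, and $g_\nu$ are the Bose functions. It equals the average of $x$ with weight $p^2 f(1+f)$, so the first term is orthogonal to ${\bf p}$ at every point. The function $\psi = {\bf p}\cdot{\bf w}({\bf r})$ costs nothing in Eq.~(\ref{eq:dual}), and hence $D^*$ is finite only if
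\begin{equation}
\nabla\alpha + s\nabla\beta = 0 \; .
\label{eq:hydrostatic}
\end{equation}
This is the condition of mechanical equilibrium. When it holds, $D^*[\cT B] = \int d^3r\, \kappa\, |\nabla\beta|^2$, where $\kappa(u)$ is the thermal conductivity in units of $\kB$ \cite{kappa}.

Inside the condensate $\alpha$ is uniform, so $\beta$ is uniform too. We set both to zero there by subtracting the conserved quantities, which leaves $F_0$ unchanged. Outside, the curl of Eq.~(\ref{eq:hydrostatic}) gives $\nabla s \times \nabla\beta = 0$. Since $s$ increases strictly with $u$, both $\alpha$ and $\beta$ depend only on $u$, with $\alpha' = -s\beta'$. This holds in anisotropic traps as well \cite{vonZeipel}. Writing $\alpha$ and $\beta$ as integrals of $\beta'$, we get
\begin{equation}
F_0[B] = -\int_0^\infty du \left( 2Q\beta' + K\beta'^2 \right) ,
\label{eq:F0}
\end{equation}
with
\begin{align}
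Q(u) &= \int_{v > \mu_0+u} d\Gamma\, A'(x)\, [s(u) - x] \; , \nonumber \\
K(u) &= \kappa \oint |\nabla v|\, dS = 8\pi\chi R_T\, \kappa(u)\, (\mu_0+u)^{3/2} .
\label{eq:QK}
\end{align}
The surface integral, over the equipotential $v = \mu_0+u$, follows from Gauss's theorem. Here $R_T = (2\kB T/m\wb^2)^{1/2}$ and $\chi = \sum_j\omega_j^2/3\wb^2$. Physically, $Q(u)$ is the heat that must cross this surface per condensed atom. Maximizing Eq.~(\ref{eq:F0}) pointwise gives
\begin{equation}
\tq = C \int_0^\infty \frac{Q(u)^2}{K(u)}\, du \; .
\label{eq:tauh}
\end{equation}

Neither term in Eq.~(\ref{eq:main}) can be improved, because each is the exact mean time of a limiting growth curve. To show this, set $\wb=1$, write $D = \el D_1$, and fix $y>0$.

For $\el\to 0$, put $z = y\el$ and $X = \el\Psi$. Equation~(\ref{eq:H}) becomes $y\|X\|^2 + D_1[X] \leq \langle A,X\rangle$, so $X$ is bounded, and its even part has a weak limit $B$ along a subsequence. Testing Eq.~(\ref{eq:res}) with an odd $\psi$ gives $\langle\cT\psi,X_e\rangle = O(\el)$, so $B\in\Kz$. Since $\langle A,X\rangle \leq 2\langle A,X\rangle - y\|X\|^2 - D_1[X]$, lower semicontinuity gives
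\[
\limsup\, \langle A,X\rangle \leq 2\langle A,B\rangle - y\|B\|^2 - D_1[B] \; .
\]
For $\el\to\infty$, put $z = y/\el$ and $X = \Psi/\el$. Now $y\|X\|^2 + \el^2 D_1[X] \leq \langle A,X\rangle$, so the weak limit $B$ of $X_e$ is a local equilibrium. Testing with an odd $\psi$ gives $\langle\cT\psi,X_e\rangle = D_1(\psi,\el X_o) + O(1/\el)$, and hence $D_1^*[\cT B] \leq \liminf D_1[\el X_o]$. The same argument gives
\[
\limsup\, \langle A,X\rangle \leq 2\langle A,B\rangle - y\|B\|^2 - D_1^*[\cT B] \; .
\]
In both cases the upper bound matches the lower bound from Eq.~(\ref{eq:F}). Thus $\hat r(z)$ is asymptotic to $C\sup F_z$ over $\Kz$ or $\Kh$, respectively, and letting $y\to0$ yields $\tz$ or $\tq$.

For a small condensate, $\mu_0 \to 0$, the integral in Eq.~(\ref{eq:tauh}) is dominated by $u\sim\mu_0$. Almost the whole cloud lies outside this region, so $Q \to s_c$ and
\begin{equation}
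\tq \simeq \frac{C}{\cG\sqrt{\mu_0}} \; , \qquad \cG = \frac{4\pi\chi R_T\, \kappa_c}{s_c^2} \; ,
\label{eq:small}
\end{equation}
where $\kappa_c$ is the conductivity at saturation. The heat has to leave through a small surface, and this makes $\tq$ longer than the equilibration time $C'/\cG$ of the thermal cloud whenever $C \gg C'\sqrt{\mu_0}$. The condensate then lags behind the thermal cloud, as in Ref.~\cite{Smith}, but bosonic stimulation plays no part in the delay.

In terms of the critical atom number $N_c$ and the classical conductivity $\kappa_{\rm cl}$, we have $C' = 0.535\,N_c$ and $\cG = 1.48\,\chi(\kappa_c/\kappa_{\rm cl})N_c\wb^2/\el$ \cite{numbers}. For a rough estimate take $\chi = 1$, $\kappa_c = \kappa_{\rm cl}$, $C = C'$, and the value $\tz = 2.6/\el$ that describes the larger condensates of Ref.~\cite{Smith}. Equation~(\ref{eq:main}) then gives $\wb\tau \gtrsim 1.9\,\mu_0^{-1/4}$, with the two terms equal at $\el \approx 2.7\,\mu_0^{1/4}\,\wb$. That experiment had $\el/\wb \lesssim 0.05$, so $\tq/\tz \lesssim 10^{-3}$ and the third step was invisible. A cloud of $10^7$ atoms at $a/\lambda = 0.02$ has $\el\approx\wb$, close to the turnover.

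We now turn to larger quenches, $\Delta a = a^i - a^f$, and first find the supersaturation $\mu'$ that they produce. The quench also changes the mean field of the thermal cloud. To first order in $\epsilon = 4\Delta a/\lambda$, this adds $\varphi = -\epsilon\, g_{3/2}(e^{-v})$ and $\varphi_0 = -\epsilon\,\zeta(3/2)$ to the initial state. Only the overlaps of $\varphi$ with $1$ and $x$ survive the equilibration of the thermal cloud, and at this order they do not depend on the shape of the ramp. They give $\alpha = -1.232\,\epsilon$ and $\beta = 0.227\,\epsilon$ \cite{numbers}, so the supersaturation gains $\alpha - \varphi_0 = 1.380\,\epsilon$. By Eq.~(\ref{eq:A}), each atom that then condenses lowers $\alpha$ by $1/C'$ and raises $\beta$ by $I_1/I_2C'$. To leading order,
\begin{align}
\mu' &= \mu'_i - \frac{N_0 - N_0^i}{C'} \; , \quad \mu'_i = \mu_0^i + 5.5\,\frac{\Delta a}{\lambda} \; , \label{eq:mu}\\
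\frac{\Delta T}{T} &= 0.91\,\frac{\Delta a}{\lambda} + 0.52\,\frac{\Delta N_0}{N_c} \; , \label{eq:dT}
\end{align}
where $\mu_0^i$ is the value before the quench. Equation~(\ref{eq:dT}) holds at any collision rate and refines the estimate $\Delta T/T \approx \Delta N_0/N$ of Ref.~\cite{Smith}. For $\Delta a/\lambda \approx 0.017$, as in that work, and $\Delta N_0/N$ between $2\%$ and $4\%$, it gives a ratio between $1.3$ and $0.9$. The measured ratio was $1.2\pm0.3$.

In the collision-dominated limit we can also obtain the nonlinear dynamics. This is a leading-order hydrodynamic calculation, not a theorem. We take $\el/\wb\to\infty$ first, and then $\mu_0,\mu'\ll1$ with any ratio between them. Let the normal gas occupy $v > v_*$, where $v_*\geq\mu_0$. We assume $\Delta N_0 \gg N_c v_*^{3/2}$. The growth is then slow compared to the equilibration of the outer cloud, and storage of vapor and heat near the center is negligible.

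For $v_*<v\ll1$ atoms flow inward at the rate $\dot N_0$, and energy conservation requires an outward heat current $s_c\dot N_0$. By Eqs.~(\ref{eq:QK}) and (\ref{eq:small}), Fourier's law reads $s_c\dot N_0 = -2\cG s_c^2 v^{3/2}\, d\beta/dv$. The temperature therefore exceeds that of the outer cloud by $\beta = \dot N_0/(\cG s_c\sqrt v)$. Equation~(\ref{eq:hydrostatic}) then fixes the local chemical potential,
\begin{equation}
\mu(v) = \mu' - v - \frac{\dot N_0}{\cG\sqrt v} \; .
\label{eq:local}
\end{equation}
The vapor is saturated at $v_*$, so $\dot N_0 = \cG\sqrt{v_*}\,(\mu'-v_*)$. It cannot be supersaturated farther out, so $d\mu/dv\leq0$ at $v_*$. This gives $\dot N_0 \leq 2\cG v_*^{3/2}$, or $v_*\geq\mu'/3$.

For $\mu'>3\mu_0$ the condensate must therefore be surrounded by a saturated shell, $\mu_0<v<v_*$, in which vapor also condenses. We assume only that the condensate formed there does not move outward. In the shell the pressure is that of saturated vapor, $dP = n's_c\kB\, dT$, with $n'$ the vapor density. It supports at least the weight of the vapor, so $-d\beta/dv\geq1/s_c$. The heat conducted just inside $v_*$ is thus at least $2\cG s_c v_*^{3/2}$, and it cannot exceed the total heat of condensation $s_c\dot N_0$. Hence $v_*\leq\mu'/3$ whenever a shell exists. The two inequalities give $v_* = \max(\mu_0,\mu'/3)$, and
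\begin{equation}
\dot N_0 = \cG \times
\begin{cases}
\sqrt{\mu_0}\,(\mu'-\mu_0) \; , & \mu'\leq 3\mu_0 \; , \\[2pt]
2\,(\mu'/3)^{3/2} \; , & \mu'\geq 3\mu_0 \; .
\end{cases}
\label{eq:law}
\end{equation}

The first line is the analog of the conduction-limited growth of a cloud droplet \cite{Mason}. At fixed $\mu'-\mu_0$ the rate is proportional to the condensate radius, or to $N_0^{1/5}$, whereas the usual stimulated rate is proportional to $N_0$. Linearizing it reproduces Eq.~(\ref{eq:small}). The second line does not contain $N_0$ at all, so it also applies when there is initially no condensate. With Eq.~(\ref{eq:mu}) it integrates to
\begin{equation}
N_0(t) = N_0^i + C'\mu'_i\left[ 1 - \frac{1}{(1+t/t_*)^2} \right] ,
\label{eq:curve}
\end{equation}
where $t_* = 3\sqrt3\, C'/(\cG\sqrt{\mu'_i})$. This holds until $\mu'$ falls to $3\mu_0$, and covers most of the growth only for very deep quenches. On the scale of $t_*$ there is no latency, and $t_*$ increases in proportion to $\el$.

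In conclusion, we have proved within linearized kinetic theory that the time needed to remove the heat of condensation adds to the collisionless growth time. The bound holds for all collision rates and harmonic trap shapes, is sharp in both limits, and replaces the scaling $\tau\propto1/\el$ by a turnover and a speed limit. We have also derived the nonlinear growth law in the hydrodynamic limit, where a condensate forms at the same initial rate with or without a small seed. We have not shown that the bound is attained near its minimum, and the true shortest time may be longer. It could be measured by repeating the quench of Ref.~\cite{Smith} in larger clouds, while varying $\el/\wb$ at fixed $a/\lambda$ and condensed fraction.

\begin{thebibliography}{99}
\bibitem{domain}
Test functions are those with finite $\|B\|$, $\|\cT B\|$ and $D[B]$. Setting $B=\Psi$ in Eq.~(\ref{eq:res}) gives Eq.~(\ref{eq:H}) with equality, but only the inequality is used. If $r(t)$ is not integrable, $\tau$ stands for $\liminf_{z\to0}\hat r(z)$.
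\bibitem{numbers}
For $\mu_0\to0$, with $N_* = (\kB T/\hbar\wb)^3$, one has $N_c = \zeta(3)N_*$, $I_0 = \zeta(2)N_*$, $I_1 = 3\zeta(3)N_*$ and $I_2 = 12\zeta(4)N_*$. Define $S_n = \sum_{j,k\geq1}(jk)^{-3/2}(j+k)^{-n/2}$, so that $S_1 = 2.417$ and $S_3 = 0.665$. The collision rate of Ref.~\cite{Smith} is $\el = 16\sqrt2\,[S_3/\zeta(3)](a/\lambda)^2\kB T/\hbar$, and $\kappa_{\rm cl} = (75/512a^2)(\kB T/\pi m)^{1/2}$. Expanding the Bose functions in powers of $e^{-v}$ gives $\int d\Gamma\, g_{3/2}(e^{-v}) = S_1N_*/2$ and $\int d\Gamma\, x\, g_{3/2}(e^{-v}) = 9S_3N_*/4$. The quoted $\alpha$ and $\beta$ solve $I_0\alpha + I_1\beta = -\epsilon S_1N_*/2$ and $I_1\alpha+I_2\beta = -9\epsilon S_3N_*/4$.
\end{thebibliography}

\end{document}
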